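# Smooth Lagrangians and ghost-free non-singular cosmologies in $d=4$ non-polynomial quasi-topological gravities

Claude

*Autonomous unpublished manuscript*

**Abstract:** Non-singular cosmologies of four-dimensional quasi-topological gravities have so far been obtained from symmetry-reduced equations. The covariant Lagrangians behind them are not smooth on the cosmological backgrounds, so that their perturbations are undefined. For every characteristic function $h$, we construct an explicit pure-curvature Lagrangian which is smooth around these backgrounds. Its equations are of second order in spherical symmetry and on Bianchi I metrics, and of second order in time for all linear cosmological perturbations. We show that, in any smooth theory of this type, the perturbations are fixed by $h$ and one further function. In a flat universe, ghost and gradient instabilities can be avoided if and only if $h'>0$ and $h''\geq0$. As a consequence, every geodesically complete flat or open universe with standard matter has ghost gravitons. Closed universes escape this obstruction. For every strictly convex $h$ with a limiting curvature and the correct infrared limit, we obtain geodesically complete solutions with bounded curvature and density, whose linear perturbations are free of both instabilities at all times.

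## I. Introduction

General relativity traces an expanding universe with ordinary matter back to a singularity. Quasi-topological gravities may avoid this outcome by changing only the gravitational action. Their spherically symmetric equations are of second order and are governed by a characteristic function $h$. For suitable $h$, their vacuum solutions are regular black holes [2]. In $d=4$, such theories depend non-polynomially on the curvature [3–5].

Borissova and Magueijo [1] studied the associated Friedmann equation $h(H^2)=8\pi G\rho/3$ for flat Friedmann–Lemaître–Robertson–Walker (FLRW) universes. They identified three replacements for the Big Bang: a de Sitter past, a bounce, and a Minkowski past. The last two use a multi-valued $h$. Closed universes can bounce with a single-valued $h$ [4,6,7], and a Penrose-type incompleteness theorem holds in spherical symmetry when $h'>0$ [8].

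All of these results concern the reduced equations. The Lagrangians of [4,5] contain ratios of curvature invariants whose denominators vanish on every FLRW metric. Pastor-Marcos [9] recently examined one density from each construction. He found that neither is smooth at FLRW, and that both have fourth-order equations on generic Bianchi I metrics. He also proved that a polynomial density with second-order Bianchi I equations reduces there to a Lovelock one. It has therefore remained open whether the cosmologies of [1] solve any well-defined four-dimensional quasi-topological field equations, and whether they can be perturbed.

In this work we will answer both questions. We first show that the defects found in [9] can be removed for every $h$, within the same class of pure-curvature theories. We then derive the linear cosmological perturbations of all smooth theories in this class. The resulting stability conditions decide between the non-singular scenarios.

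Several ingredients have precedents. Our expression for the spherical Lagrangian rewrites the Horndeski Lagrangian of [4,5], and is related to $f(R,\mathcal G)$ models with second-order Friedmann equations [10,11]. Ref. [11] also used the Weyl tensor to improve the perturbations of limiting-curvature cosmologies. A squared magnetic Weyl tensor was used in [12], with an additional field defining the frame, to modify gravitons without introducing a ghost. A quartic dispersion relation similar to ours appears in the spatially covariant theory of [13].

Sec. II constructs the Lagrangians, and Sec. III derives the conditions for stability. Sec. IV applies them to the three scenarios of [1] and to closed universes. We conclude in Sec. V.

## II. Smooth quasi-topological Lagrangians

### A. Spherical sector

We consider actions $S=(16\pi G)^{-1}\int\sqrt{-g}\,L(g,\mathrm{Riem})+S_m$. For a metric $q_{ab}\,dy^ady^b+\varphi^2d\Omega^2$, the curvature is determined by

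$$
\psi=\frac{1-\chi}{\varphi^2},\qquad \mu=\frac{\mathcal R}{2},\qquad Y^a{}_b=-\frac{\nabla^a\nabla_b\varphi}{\varphi},
$$

where $\chi=(\nabla\varphi)^2$ and $\mathcal R$ is the Ricci scalar of $q_{ab}$. We call such curvature tensors spherical. Their Ricci scalar and Gauss–Bonnet invariant are

$$
R=2(\psi+\mu+2\operatorname{tr}Y),\qquad \mathcal G=8(\psi\mu+2\det Y). \tag{1}
$$

Let $h$ be smooth on an open interval $I$ not containing zero, and define

$$
\mathcal L_h(z)=6h(z)+h'(z)(R-6z)+\xi(z)\,\mathcal G,\qquad \xi'(z)=-\frac{h''(z)}{4z}. \tag{2}
$$

The integration constant in $\xi$ adds only a topological term. By (1), $\varphi^2\mathcal L_h(\psi)$ is the two-dimensional Horndeski Lagrangian

$$
h_2-h_3\Box\varphi+h_4\mathcal R-2\partial_\chi h_4\left[(\Box\varphi)^2-\nabla_a\nabla_b\varphi\nabla^a\nabla^b\varphi\right],
$$

with $h_2=\varphi^2(6h-4\psi h')$, $h_3=4\varphi h'$ and $h_4=\varphi^2(h'+4\psi\xi)$. At fixed $\chi$ one has $\partial_\varphi h_4=2\varphi h'$. The Horndeski field equations, Eqs. (7)–(9) of [1], then become

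$$
\mathcal E^a{}_b\equiv-(3h-2\psi h')\,\delta^a_b-2h'\left(\delta^a_b\operatorname{tr}Y-Y^a{}_b\right)=8\pi G\,T^a{}_b . \tag{3}
$$

These are the quasi-topological equations with characteristic function $h$.

We call $L$ a *completion* of $h$ if it is invariant under $O(1,3)$ and equals $\mathcal L_h(\psi)$ on spherical tensors. Smoothness will always mean smoothness on an open subset of the full twenty-dimensional space of curvature tensors. Where a completion is smooth, symmetric criticality [14] ensures that its four-dimensional equations reduce to (3) and the corresponding angular equation.

Consider an FLRW metric with scale factor $a(\tau)$ and spatial curvature $k$. Then $\psi=H^2+k/a^2$, $\mu=\psi+\epsilon$ and $Y=\operatorname{diag}(\psi+\epsilon,\psi)$, where

$$
\epsilon=\dot H-\frac{k}{a^2},\qquad \dot\psi=2H\epsilon .
$$

Equation (3) gives

$$
h(\psi)=\frac{8\pi G}{3}\rho\equiv\varrho,\qquad \epsilon\,h'(\psi)=-4\pi G(\rho+p). \tag{4}
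$$

We take the matter to be an irrotational fluid with $\rho>0$ and $p=w\rho$, $0<w\leq1$, described by its usual scalar-field action. In particular, $\epsilon\neq0$ wherever $h'$ is finite.

### B. Construction

In this subsection $I\subset(0,\infty)$. Suppose that $R^\mu{}_\nu$ has a timelike eigenvector with a simple eigenvalue. This is an open condition. The unit eigenvector $u$ is then unique up to sign and depends analytically on the curvature. On FLRW the Ricci eigenvalues are $3(\psi+\epsilon)$ and $3\psi+\epsilon$, so the condition holds precisely when $\epsilon\neq0$.

In an orthonormal frame with $e_0=u$, and with $\eta_{ikl}$ the alternating symbol, define

$$
\Psi_{ij}=\tfrac14\eta_{ikl}\eta_{jmn}R_{klmn},\qquad E_{ij}=-R_{0i0j},\qquad B_{ij}=\tfrac12\eta_{ikl}R_{klj0}.
$$

Since $R_{0i}=0$, the matrix $B$ is symmetric and traceless, and is the magnetic Weyl tensor. Reversing $u$ changes only the sign of $B$. We have

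$$
R=2\operatorname{tr}(\Psi+E),\qquad \mathcal G=8\operatorname{tr}(\Psi E-B^2). \tag{5}
$$

The scalars $\bar\psi=\frac13\operatorname{tr}\Psi$ and $\bar\epsilon=\frac13\operatorname{tr}(E-\Psi)$ reduce to $\psi$ and $\epsilon$ on FLRW.

For $\Psi>0$, let $M=\sqrt{\det\Psi}\;\Psi^{-1}$. This is the unique positive matrix whose cofactor matrix is $\Psi$. Write

$$
M=m\mathbb 1+\Sigma,\qquad \operatorname{tr}\Sigma=0,\qquad \Delta^2=\tfrac16\operatorname{tr}\Sigma^2,\qquad c=-\frac{\operatorname{tr}\Sigma^3}{6\Delta^3}.
$$

The lowest eigenvalue of $\Sigma$ is at most $-\Delta$, so $m>\Delta$. Let $\mathcal U$ be the open set on which $u$ is defined, $\Psi>0$ and $(m\pm\Delta)^2\in I$. It contains every FLRW tensor with $\psi\in I$ and $\epsilon\neq0$. On $\mathcal U$ we also have $\bar\psi=m^2-\Delta^2\in I$.

We need to extend functions of axisymmetric matrices $M=\operatorname{diag}(s_1,s_2,s_2)$ to all matrices. Suppose that $f(s_1,s_2)$ is smooth and satisfies

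$$
(\partial_2-2\partial_1)f=0\quad\text{at }s_1=s_2 . \tag{6}
$$

Define

$$
f^\sharp(M)=\frac{1+c}{2}\,f(m-2\Delta,m+\Delta)+\frac{1-c}{2}\,f(m+2\Delta,m-\Delta). \tag{7}
$$

For $\Sigma=\operatorname{diag}(-2x,x,x)$ we have $\Delta=|x|$ and $c=\operatorname{sgn}x$. Hence $f^\sharp=f$ on axisymmetric matrices.

The function $f^\sharp$ is smooth even at $\Delta=0$. Indeed, (6) says that $f(m-2x,m+x)$ has no term linear in $x$. A smooth even function of $x$ is a smooth function of $x^2$ [15], so

$$
f(m-2x,m+x)=f_e(m,x^2)+x^3f_o(m,x^2)
$$

with $f_e$ and $f_o$ smooth. Therefore $f^\sharp=f_e(m,\Delta^2)-\frac16\operatorname{tr}\Sigma^3\,f_o(m,\Delta^2)$, which is smooth. It is analytic if $f$ is.

We apply this to the two functions

$$
U=6h+4h's_2(s_1-s_2),\qquad W=2s_1\left(h'+4s_2^2\xi\right)+4\int^{s_2}h'(s^2)\,ds ,
$$

where $h$, $h'$ and $\xi$ outside the integral are evaluated at $s_2^2$. Using $h''+4z\xi'=0$, we find

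$$
\partial_1W=2h'+8s_2^2\xi,\qquad \partial_2W=4h'+16s_1s_2\xi . \tag{8}
$$

At $s_1=s_2$ we also have $\partial_1U=4s_2h'$ and $\partial_2U=8s_2h'$. Thus both functions satisfy (6). For an arbitrary smooth function $b$, our Lagrangian is

$$
\boxed{\;L_b=U^\sharp(M)+\operatorname{tr}\!\left(\frac{\partial W^\sharp}{\partial M}\,E\right)+\left[b(\bar\psi,\bar\epsilon)-8\xi(\bar\psi)\right]\operatorname{tr}B^2\;} \tag{9}
$$

It is independent of the choice of frame and is a smooth function of the curvature on $\mathcal U$. For $h(z)=z$ and $\xi=b=0$, it equals $R$.

To see that $L_b$ is a completion, take a spherical tensor in $\mathcal U$. By uniqueness, $u$ is invariant under the rotations and so is orthogonal to the spheres. In its frame,

$$
Y=\operatorname{diag}(\lambda,\kappa),\qquad \Psi=\operatorname{diag}(\psi,\kappa,\kappa),\qquad E=\operatorname{diag}(\mu,\lambda,\lambda),\qquad B=0 .
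$$

Then $M=\operatorname{diag}(s_1,s_2,s_2)$ with $s_2^2=\psi$ and $s_1s_2=\kappa$. The gradient of $W^\sharp$ is axisymmetric, and so equals $\operatorname{diag}(\partial_1W,\frac12\partial_2W,\frac12\partial_2W)$. By (8) and (1),

$$
L_b=6h+4h'(\kappa-\psi)+\mu(2h'+8\psi\xi)+\lambda(4h'+16\kappa\xi)=\mathcal L_h(\psi).
$$

### C. Bianchi I metrics

Consider $ds^2=-N^2d\tau^2+\gamma_{ij}(\tau)dx^idx^j$, not necessarily diagonal, with curvature in $\mathcal U$. Let $K^i{}_j$ be the extrinsic curvature. The normal to the slices is $u$, and

$$
\Psi=\operatorname{cof}K,\qquad E=\dot K/N+K^2,\qquad B=0 .
$$

Hence $M=\pm K$, and the accelerations enter (9) only through $\pm\dot W^\sharp/N$. An integration by parts gives, for either sign,

$$
\sqrt{-g}\,L_b\simeq N\sqrt\gamma\left[U^\sharp+\operatorname{tr}\!\left(\frac{\partial W^\sharp}{\partial M}M^2\right)-W^\sharp\operatorname{tr}M\right]. \tag{10}
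$$

This contains only first derivatives of the metric. Symmetric criticality applies to the translations after compactification on a torus. The field equations are therefore of second order, without any expansion in the anisotropy.

### D. Black holes

Static vacuum solutions lie outside $\mathcal U$, but they can be included in the same theory. Regard the curvature as an operator on bivectors. Let $\mathcal V$ be the open set on which its eigenvalue $z_*$ of largest real part is real and simple, lies in $I$, and has an eigenbivector of positive norm. Then $\mathcal L_h(z_*)$ is smooth on $\mathcal V$.

On a spherical tensor only $\psi$ and $\mu$ can be simple eigenvalues, and the eigenbivector of $\mu$ has negative norm. Thus $z_*=\psi$, and $\mathcal L_h(z_*)$ is also a completion. The vacuum solution has $-g_{tt}=g^{rr}=1-r^2\psi$ with $h(\psi)\propto r^{-3}$, so that

$$
Y=\left(\psi-\frac{3h}{2h'}\right)\mathbb 1,\qquad \mu=\psi-\frac{9h^2h''}{2h'^3}.
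$$

If $h,h',h''>0$, it lies in $\mathcal V$ for all $r>0$.

To join the two Lagrangians, let hats denote traceless parts. Choose a small smooth function $\delta(\bar\psi,\bar\epsilon)>0$ which tends to zero on leaving the compact subsets of $I\times(\mathbb R\setminus\{0\})$. Let $\mathcal K\subset\mathcal U$ be the set $\operatorname{tr}(\hat\Psi^2+\hat E^2+B^2)\leq\delta^2$. Let $\vartheta$ be an invariant cutoff supported in $\mathcal K$ and equal to one near the FLRW tensors.

Consider a convergent sequence in $\mathcal K$. If $(\bar\psi,\bar\epsilon)$ accumulates inside the domain of $\delta$, the timelike Ricci eigenvalue stays simple and the limit is in $\mathcal K$. Otherwise $\delta\to0$, so every bivector eigenvalue of the limit is at least triple, and the limit is not in $\mathcal V$. Hence $\vartheta$, extended by zero, is smooth on $\mathcal V$. It follows that $\vartheta L_b+(1-\vartheta)\mathcal L_h(z_*)$ is a smooth completion on $\mathcal V$, which continues as $L_b$ to a neighbourhood of the FLRW tensors.

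In summary, we have established the following.

**Result 1.** *For every smooth $h$ on $I\subset(0,\infty)$, the Lagrangian (9) is a smooth completion on an open set containing all FLRW tensors with $\psi\in I$ and $\epsilon\neq0$. It is analytic if $h$ and $b$ are. Its equations are of second order on all spherical and Bianchi I metrics with curvature in that set. If $h,h',h''>0$, its restriction to a neighbourhood of the FLRW tensors extends to a completion which is also smooth on the static vacuum solutions for $r>0$.*

## III. Conditions for stability

### A. Expansion around FLRW

Let $L$ now be *any* completion which is smooth near an FLRW tensor with $\psi\neq0$ and $\epsilon\neq0$. There it is an $O(3)$-invariant function of $\bar\psi,\bar\epsilon,\hat\Psi,\hat E,B$, and is even in $B$. Its expansion in the three traceless matrices has no linear terms. At second order it contains only $\operatorname{tr}\hat\Psi^2$, $\operatorname{tr}\hat\Psi\hat E$, $\operatorname{tr}\hat E^2$ and $\operatorname{tr}B^2$.

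Spherical tensors have $\hat\Psi=\operatorname{diag}(2x,-x,-x)$ and $\hat E=\operatorname{diag}(2x',-x',-x')$, with $x$ and $x'$ independent. The condition $L=\mathcal L_h(\bar\psi+2x)$ therefore fixes all coefficients but the last. From (2) and (5),

$$
\partial_z\mathcal L_h=h''(z)\left(R-6z-\frac{\mathcal G}{4z}\right),
$$

$$
R=12\bar\psi+6\bar\epsilon,\qquad \mathcal G=24\bar\psi(\bar\psi+\bar\epsilon)+8\operatorname{tr}(\hat\Psi\hat E-B^2).
$$

At $z=\bar\psi$, the derivative $\partial_z\mathcal L_h$ is of second order in the traceless matrices, and $\partial_z^2\mathcal L_h=6\bar\epsilon h''/\bar\psi$ at leading order. Since $\operatorname{tr}\hat\Psi^2=6x^2$, we obtain

$$
L=\mathcal L_h(\bar\psi)-\nu\operatorname{tr}\hat\Psi^2+b\operatorname{tr}B^2+\text{cubic terms},\qquad \nu\equiv-\frac{2\bar\epsilon\,h''(\bar\psi)}{\bar\psi}. \tag{11}
$$

Here $b(\bar\psi,\bar\epsilon)$ is undetermined, and for $\psi>0$ every choice is realised by (9). On the background,

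$$
4\dot\xi=\nu H,\qquad \frac{dh'}{d\tau}=-\nu\psi H . \tag{12}
$$

Scalar, vector and tensor perturbations decouple by symmetry. Below, $D_i$ is the derivative of the unit spatial metric $\bar\gamma$.

### B. Tensor and vector modes

Take unit lapse, a transverse shift, and $\gamma=a^2\bar\gamma\,e^{t}$ with $t_{ij}$ transverse and traceless. Then $\sqrt\gamma$ and the fluid action are unperturbed, and $K=H\mathbb 1+\sigma$ with $\operatorname{tr}\sigma=0$.

The scalar $\bar\psi$ is unperturbed at first order, and $\partial_z\mathcal L_h$ vanishes on the background. In the quadratic action we may therefore replace $\mathcal L_h(\bar\psi)$ by $\mathcal L_h(\psi(\tau))$. For time-dependent couplings, the Einstein and Gauss–Bonnet boundary terms [16] give

$$
\sqrt{-g}\,h'R\simeq\sqrt\gamma\left[h'\left({}^3R+\operatorname{tr}K^2-(\operatorname{tr}K)^2\right)-2\frac{dh'}{d\tau}\operatorname{tr}K\right],
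$$

$$
\sqrt{-g}\,\xi\mathcal G\simeq-8\sqrt\gamma\,\dot\xi\left[\det K-\operatorname{tr}({}^3G\,K)\right],
$$

where ${}^3G$ is the Einstein tensor of the slices. We use $\det K=H^3-\frac12H\operatorname{tr}\sigma^2+O(\sigma^3)$ and $\int\sqrt\gamma\operatorname{tr}({}^3G\,K)=-\frac12\partial_\tau\int\sqrt\gamma\,{}^3R$. The quadratic Lagrangian becomes

$$
a^3\left[(h'+4H\dot\xi)\operatorname{tr}\sigma^2-\nu\operatorname{tr}\hat\Psi^2+b\operatorname{tr}B^2\right]+(h'+4\ddot\xi)\left[\sqrt\gamma\,{}^3R\right]_2 . \tag{13}
$$

At first order, the Gauss and Codazzi equations give $\Psi=\operatorname{cof}K-{}^3G$ and $B=\pm\operatorname{curl}\sigma$.

For vector modes, $\gamma$ is unperturbed and $\hat\Psi=-H\sigma$. By (12), expression (13) reduces to

$$
a^3\left[h'\operatorname{tr}\sigma^2+b\operatorname{tr}(\operatorname{curl}\sigma)^2\right].
$$

This contains no time derivative of the shift. If $h'>0$ and $b\geq0$, its equation sets $\sigma=0$, and no vector mode propagates.

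For tensor modes, introduce

$$
Q^2=\frac{-D^2+2k}{a^2},\qquad \tilde Q^2=\operatorname{curl}^2=Q^2+\frac{k}{a^2}.
$$

Suppressing indices, we have $\sigma=\frac12\dot t$, $\hat\Psi=-\frac12(H\dot t+Q^2t)$ and $[\sqrt\gamma\,{}^3R]_2=-\frac14a^3Q^2t^2$. Thus (13) equals $a^3/4$ times

$$
(h'+\nu H^2+b\tilde Q^2)\dot t^2-\left[h'+(\nu H)^{\boldsymbol\cdot}\right]Q^2t^2-\nu(H\dot t+Q^2t)^2 .
$$

Since $a^3Q^2\propto a$, the mixed term integrates by parts to $[(\nu H)^{\boldsymbol\cdot}+\nu H^2]Q^2t^2$. We arrive at

$$
\boxed{\;S_T=\frac1{64\pi G}\int d\tau\,d^3x\sqrt{\bar\gamma}\,a^3\Big\{(h'+b\tilde Q^2)\,\dot t^2-Q^2\left[h'+\nu(Q^2-H^2)\right]t^2\Big\}\;} \tag{14}
$$

### C. Scalar modes

Linearising (3) around FLRW gives $\delta\mathcal E^0{}_a=h'\delta G^0{}_a$ and $\delta\mathcal E^r{}_r=h'\delta G^r{}_r+\nu\psi\,\delta\psi$. For a spherical perturbation $\delta\psi=\delta\Psi^r{}_r$. It follows that every scalar perturbation obeys

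$$
\delta\mathcal E^0{}_\mu=h'\,\delta G^0{}_\mu,\qquad \delta\mathcal E^i{}_j=h'\,\delta G^i{}_j+\nu\psi\,\delta\Psi^i{}_j . \tag{15}
$$

Indeed, the difference between the two sides is a linear operator commuting with the spatial isometries. On a scalar harmonic $\mathcal Y$, it produces multiples of $\mathcal Y$, $D_i\mathcal Y$, $\delta^i_j\mathcal Y$ and $D^iD_j\mathcal Y$, with coefficients depending only on the eigenvalue. Every eigenspace contains a spherically symmetric harmonic. For that harmonic, the last two tensors have independent radial components unless the tensors themselves are proportional. The spherical equations therefore force the difference to vanish.

In Newtonian gauge, $ds^2=-(1+2\Phi)d\tau^2+a^2(1-2\Theta)\bar\gamma$, the traceless part of $\delta\Psi^i{}_j$ is that of $-D^iD_j\Theta/a^2$. Let $v$ be the velocity potential and $\delta\rho_c=\delta\rho-3H(\rho+p)v$. The traceless equation, the two constraints and the Euler equation read

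$$
\Phi=\left(1-\frac{\nu\psi}{h'}\right)\Theta,\qquad h'(\dot\Theta+H\Phi)=-4\pi G(\rho+p)v,
$$

$$
h'(D^2+3k)\Theta=4\pi Ga^2\delta\rho_c,\qquad \dot v+\Phi+\frac{w\,\delta\rho_c}{\rho+p}=0 .
$$

The remaining equations follow from the Bianchi identity. Set $y=ah'\Theta$. By (12), $\dot y=-4\pi Ga(\rho+p)v$, and the Euler equation becomes

$$
\ddot y+(2+3w)H\dot y-\frac{w}{a^2}(D^2+3k)\,y+\epsilon\left(1-\frac{\nu\psi}{h'}\right)y=0 . \tag{16}
$$

There is thus a single scalar mode, which is the sound wave of the fluid.

To find the sign of its kinetic term, use comoving gauge with lapse $1+\alpha$, shift $D_i\beta$ and spatial metric $a^2e^{2\zeta}\bar\gamma$. By (15), the two constraints and the coefficient of $\ddot\zeta$ are those of general relativity with $G$ replaced by $G/h'$. They fix the quadratic Lagrangian up to total derivatives and terms in $\zeta^2$ without time derivatives. With $A=\dot\zeta-H\alpha$, it is $a^3$ times

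$$
\frac{h'}{8\pi G}\left[-3A^2+\frac{2AD^2\beta}{a^2}+\frac{k\beta D^2\beta}{a^4}-\frac{2\alpha(D^2+3k)\zeta}{a^2}\right]+\frac{\rho+p}{2w}\,\alpha^2 .
$$

For $k=0$, the shift imposes $A=0$. For $k=1$ and $-D^2=n^2-1$, eliminating the shift turns the first three terms in brackets into $(n^2-4)A^2$. Eliminating the lapse then leaves a kinetic term $a^3Z_S\dot\zeta^2$, where

$$
\frac1{Z_S}=\frac{2wH^2}{\rho+p}+\frac{8\pi G\,k}{h'(n^2-4)},\qquad k=0,1. \tag{17}
$$

For $k=1$ the physical modes have $n\geq3$. The mode $n=1$ changes the background, and for $n=2$ the constraints leave only pure gauge. Hence $Z_S$ is positive and finite when $h'>0$, even at a closed bounce.

### D. Stability criterion

By a ghost we mean a mode with negative kinetic coefficient. By a gradient instability we mean that the squared frequency is unbounded below at short wavelengths. From (14),

$$
\omega^2=Q^2\,\frac{h'+\nu(Q^2-H^2)}{h'+b\tilde Q^2}.
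$$

On flat and hyperbolic slices, the spectrum of $\tilde Q^2$ on transverse traceless tensors is $[0,\infty)$; see [17] for the hyperbolic case. If $h'<0$, long gravitational waves are therefore ghosts for every $b$.

If $h'>0$, then $\epsilon<0$ by (4), and for $\psi>0$ the function $\nu$ has the sign of $h''$. The absence of short-wavelength ghosts requires $b\geq0$. A negative $h''$ then makes $\omega^2$ unbounded below.

Conversely, let $h'>0$, $h''\geq0$ and $\psi>0$, and choose $b=\nu$. Since $\tilde Q^2-\psi=Q^2-H^2$,

$$
\omega^2=Q^2\left(1-\frac{\nu\psi}{h'+\nu\tilde Q^2}\right). \tag{18}
$$

For $k\geq0$ this gives $Q^2-\psi\leq\omega^2\leq Q^2$, so short gravitational waves travel at the speed of light.

**Result 2.** *In every smooth completion, the linear perturbations of an FLRW solution with $\psi\neq0$ and $\epsilon\neq0$ obey equations of second order in time, determined by $h$ and $b$. For a flat universe, a completion free of ghost and gradient instabilities exists if and only if $h'>0$ and $h''\geq0$ along the solution. These conditions are also sufficient for a closed universe. In both cases one may take (9) with $b=\nu$.*

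## IV. Non-singular FLRW cosmologies

### A. de Sitter asymptotic universe

The first scenario of [1] has $k=0$ and

$$
h(\psi)=\frac{\psi}{1-\ell^2\psi}. \tag{19}
$$

Since $h'>0$ and $h''>0$, it solves the full field equations of $L_\nu$ and satisfies the stability criterion at every time.

It is nevertheless incomplete, as expected from [8,18]. The affine parameter of light rays is $s=\int a\,d\tau$, which converges in the past when $a\sim e^{\tau/\ell}$. The divergence of the density, although infinitely far away for comoving observers, is reached at finite affine distance along null geodesics.

### B. Bouncing and Minkowski asymptotic universes

The other two scenarios of [1] use an increasing branch $h_-$ and a decreasing branch $h_+$. By (4), these have $\epsilon<0$ and $\epsilon>0$, respectively. We may therefore build (9) from $h_-$ where $\bar\epsilon<0$ and from $h_+$ where $\bar\epsilon>0$. This is a *single-valued* function of the curvature. Both cosmologies solve its field equations, except at the isolated instants with $\epsilon=0$ or $\psi=0$, which lie outside its domain.

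The obstruction to these scenarios is the graviton kinetic term on the second branch, and it does not depend on the example. Consider any null geodesically complete FLRW spacetime with $k\leq0$ which satisfies (4) apart from isolated instants. In terms of the affine parameter $s\in\mathbb R$,

$$
\frac{d^2a}{ds^2}=\frac{\dot H}{a}=\frac1a\left(\epsilon+\frac{k}{a^2}\right).
$$

Suppose that $\epsilon\leq0$ throughout. Then $a$ is positive and concave on the real line, and hence constant. This gives $\epsilon=-k/a^2\geq0$, so that $\epsilon\equiv0$, contradicting (4).

Thus $\epsilon>0$, and therefore $h'<0$, during some interval. On a subinterval $\psi\neq0$, because $\psi\equiv0$ would force $\epsilon=0$. There (14) has ghosts for every $b$.

### C. Closed bouncing universe

Let $k=1$ and $I=(0,\ell^{-2})$, and assume

$$
h'>0,\qquad h''>0,\qquad \lim_{\psi\to0}\frac{h}{\psi}=1,\qquad \lim_{\psi\to\ell^{-2}}h=\infty . \tag{20}
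$$

We take the Lagrangian $L_\nu$. The background equation, studied in [4,6], is

$$
1+\dot a^2=a^2\,h^{-1}(\varrho),\qquad \varrho=Ca^{-3(1+w)} .
$$

It has solutions for all sufficiently large $C$. Since $h^{-1}<\ell^{-2}$, they satisfy $a>\ell$. Since $a^2h^{-1}(\varrho)\to0$ as $a\to\infty$, the scale factor is also bounded above.

Consequently $\psi$ stays in a compact subset of $I$, and $\epsilon=-\frac32(1+w)h/h'$ stays in a compact subset of $(-\infty,0)$. The evolution equation $\ddot a=a(\psi+\epsilon)$ has a right-hand side which is a smooth function of $a$. The solution therefore exists for all $\tau$, has bounded curvature and density, and remains in $\mathcal U$. It is periodic unless a turning point is degenerate.

Along any affinely parametrised geodesic, $(d\tau/ds)^2=\text{const}+J^2/a^2$, and the speed on the unit three-sphere is $J/a^2$, with $J$ conserved. Both are bounded, so all geodesics are complete.

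By Sec. III, the only propagating perturbations are two tensor polarisations and the sound wave, all with positive kinetic terms. By (14), (16) and (18), each of their modes obeys

$$
\ddot f+\Gamma_1\dot f+(\Omega^2-\Gamma_2)f=0,\qquad n\geq3,
$$

with $\Omega^2=(n^2-1)/a^2$ for tensors and $\Omega^2=w(n^2-4)/a^2$ for scalars.

The coefficients $\Gamma_1$ and $\Gamma_2$ are bounded uniformly in $\tau$ and $n$. For scalars this is immediate from (16). For tensors, $0\leq\Gamma_2\leq\psi$ and $\Gamma_1=3H+\dot Z/Z$. Here $Z=h'+\nu\tilde Q^2$ is a sum of two positive terms whose logarithmic derivatives are bounded and independent of $n$.

Moreover, $\Omega$ is bounded away from zero and $\dot\Omega=-H\Omega$. The quantity $e=\dot f^2+\Omega^2f^2$ therefore satisfies

$$
|\dot e|=\left|-2\Gamma_1\dot f^2-2H\Omega^2f^2+2\Gamma_2f\dot f\right|\leq\Gamma e , \tag{21}
$$

with $\Gamma$ independent of $\tau$ and $n$. The linearised initial-value problem is thus well posed through any number of bounces. Growth at a rate set by the background, such as Jeans growth, remains possible.

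As an example, take (19) with radiation. For $C>4\ell^2$, the scale factor oscillates between

$$
a_\pm^2=\tfrac12\left(C\pm\sqrt{C^2-4\ell^2C}\right).
$$

Here $\epsilon=-2\psi(1-\ell^2\psi)$ and $\nu=8\ell^2h'$, so the graviton kinetic coefficient and frequency are

$$
Z=h'\left(1+8\ell^2\tilde Q^2\right),\qquad \omega^2=Q^2\left(1-\frac{8\ell^2\psi}{1+8\ell^2\tilde Q^2}\right).
$$

By Sec. II D, this theory extends to one which also has the Hayward black hole as an exact solution for $r>0$.

**Result 3.** *Let the matter be a fluid with $\rho>0$ and $0<w\leq1$. Every null geodesically complete flat or open FLRW solution has an epoch in which any smooth completion has ghost gravitons, even if $h$ is multi-valued. For every $h$ satisfying (20), the closed solutions of $L_\nu$ are geodesically complete and have bounded curvature and density. Their linear perturbations are free of ghost and gradient instabilities at all times, and obey the uniform bound (21).*

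## V. Conclusions

We have given four-dimensional quasi-topological gravity, for an arbitrary characteristic function, a Lagrangian which is smooth on its cosmological solutions and has second-order Bianchi I equations. Its linear perturbations, and those of every other smooth completion, lead to the following classification.

- **de Sitter asymptotic universe:** For (19) it is free of ghost and gradient instabilities, but it is null geodesically incomplete.

- **Flat bouncing and Minkowski asymptotic universes:** Away from isolated instants, they follow from a single-valued Lagrangian. They have ghost gravitons in every smooth completion.

- **Closed bouncing universe:** For convex $h$ as in (20), it is complete, has bounded curvature and density, and is free of both instabilities. No other spatial curvature allows completeness without ghosts.

These statements have two limitations. First, (9) is not defined on maximally symmetric tensors, and the neighbourhood of FLRW on which it is smooth becomes narrow when $|\epsilon|$ is small. Second, by Lovelock's theorem [19], its equations cannot be of second order on all metrics. Additional modes are absent in the linearised theory and in the spherical and Bianchi I sectors, but they may appear on other backgrounds and be strongly coupled. We have not established non-linear stability. Bianchi IX deformations of the closed bounce would be the natural next test.
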